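\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[A Short Proof of Rigidity in $\Sph^5(1)$]{A Short Proof of the Rigidity of Closed Minimal Hypersurfaces in $\Sph^5(1)$ with Constant Scalar and Gauss-Kronecker Curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give a short proof of the theorem of Deng-Kou and Ge-Liu-Luo-Yan that a closed minimal hypersurface of $\Sph^5(1)$ is isoparametric if its scalar curvature and its Gauss-Kronecker curvature $K$ are constant. For $K>0$ we use a single 3-form, taken from the transgression of the Gauss-Bonnet integrand. The Bianchi identity gives its differential in closed form, and the sign follows from a sum of squares and the AM-GM inequality. For $K\le0$, including Cui's case $K=0$, a computation at one point suffices.

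\tableofcontents

\section{Introduction}

\subsection{Historical Background and Motivation}

Let $M^n$ be a closed minimal hypersurface of $\Sph^{n+1}(1)$ with second fundamental form $h$, and put $S=|h|^2$. Its scalar curvature is $n(n-1)-S$. Simons \cite{S} showed that a constant value of $S$ cannot lie in $(0,n)$. Chern, do Carmo and Kobayashi \cite{CdK} and Lawson \cite{L} showed that $S\equiv n$ characterizes the Clifford tori. Chern asked whether the constant values of $S$ form a discrete set. His question is now usually studied in the following form.

\begin{conjecture}[Strong Chern Conjecture]
If $S$ is constant, then all principal curvatures of $M^n$ are constant, that is, $M^n$ is isoparametric.
\end{conjecture}

Peng and Terng \cite{PT} found a gap above $S=n$, which Yang and Cheng \cite{YC} later widened. Chang \cite{Ch} proved the conjecture for $n=3$. In that dimension de Almeida and Brito \cite{AB} had introduced an integral method, based on a differential form built from the principal frame. Tang and Yan \cite{TY} extended the method to all dimensions, assuming that the scalar curvature is non-negative and that $f_k=\operatorname{tr}h^k$ is constant for $k\le n-1$.

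For $n=4$ and constant $S$, the characteristic polynomial of $h$ has two undetermined coefficients, given by $f_3$ and the Gauss-Kronecker curvature $K=\det h$. After work of Deng, Gu and Wei \cite{DGW} and of Spruck and Xiao \cite{SX}, among others, He, Xu and Zhao \cite{HXZ} settled the case of constant $f_3$. On the side of $K$, Cui obtained the following result.

\begin{theorem}[Cui \cite{Cui}]\label{th:Cui}
If $n=4$, $S$ is constant and $K\equiv0$, then $M^4$ is totally geodesic.
\end{theorem}

\subsection{Main Results}

Deng and Kou \cite{DK} and, independently, Ge, Liu, Luo and Yan \cite{GLLY} treated every constant value of $K$. The purpose of this paper is to give a simpler proof of their theorem. Hypersurfaces are connected and immersed throughout.

\begin{theorem}[Main Theorem]\label{th:main}
Suppose that the scalar curvature and the Gauss-Kronecker curvature of a closed minimal hypersurface $M^4$ of $\Sph^5(1)$ are both constant. Then $M^4$ is isoparametric, and its image is congruent to one of the following:
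\begin{enumerate}
\item the equator, with $S=0$;
\item $\Sph^2\big(\frac{\sqrt2}{2}\big)\times\Sph^2\big(\frac{\sqrt2}{2}\big)$ or $\Sph^1\big(\frac12\big)\times\Sph^3\big(\frac{\sqrt3}{2}\big)$, with $S=4$;
\item Cartan's minimal hypersurface, with $S=12$.
\end{enumerate}
\end{theorem}

Both earlier proofs quote Theorem \ref{th:Cui}, and both use two weighted 3-forms, which are differentiated term by term. The proof in \cite{DK} also uses the pinching theorem of \cite{YC}. It separates $S>12$ from $S\le12$, and finds the signs of eight polynomials of degrees five and eight by expanding them on subregions.

Our main observation is that one 3-form is enough, namely
\[
\Theta=\frac14\sum_{i,j,k,l}\epsilon_{ijkl}\,\omega_{ij}\wedge\Omega_{kl},
\]
where $\omega_{ij}$ and $\Omega_{ij}$ are the connection and curvature forms of the principal frame. This is a linear combination of the earlier forms ($\Theta=\varphi+\Phi$ in the notation of \cite{DK}). Up to a constant, it is also the curvature term in the Chern-Simons transgression \cite{CS} of the Euler form. Consequently $d\Theta$ can be read off from the Bianchi identity, and no weight has to be differentiated. The part of $d\Theta$ free of $\nabla h$ is the Gauss-Bonnet integrand, which vanishes here, so the sign of $12-S$ plays no role. The other four coefficients are given by the single formula \eqref{eq:N}. We need neither Theorem \ref{th:Cui} nor a pinching theorem, and we do not divide the proof according to the number of distinct principal curvatures.

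Several ingredients come from earlier work, although we prove them in full. The vanishing of $\chi(M)$ by means of the Euler classes of two plane bundles is due to \cite{GLLY}, and the resulting relation $S=6(K+1)$ is also central in \cite{DK}. The use of identity \eqref{eq:c} for $K<0$ is from \cite{GLLY}; we merge its three cases and extend it to $K=0$. The cut-off technique goes back to \cite{AB,TY}. Related weighted forms appear in work of Cheng and Li (see the account in \cite{GLLY}), in \cite{HXZ}, and, for $S=12$ and $K=1$, in \cite{Cui2}.

Section \ref{sec:basic} fixes the notation. Sections \ref{sec:nonpos} and \ref{sec:pos} show that $f_3$ is constant when $K\le0$ and when $K>0$, respectively. Section \ref{sec:proof} deduces the Main Theorem.

\section{Basic formulas for minimal hypersurfaces in $\Sph^5(1)$}\label{sec:basic}

From now on $M=M^4$ satisfies the hypotheses of Theorem \ref{th:main}. After passing to a double cover if necessary, $M$ is oriented and has a global unit normal. Let $e_1,\dots,e_4$ be a local positive orthonormal frame with coframe $\omega_1,\dots,\omega_4$, and let $\vol$ be the volume form. The connection matrix $\omega=(\omega_{ij})$ and the curvature matrix $\Omega=(\Omega_{ij})$ satisfy the structure equations and the Bianchi identity
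\begin{equation}\label{eq:str}
d\omega_i=\sum_j\omega_{ij}\wedge\omega_j,\qquad
d\omega=\omega\wedge\omega-\Omega,\qquad
d\Omega=\omega\wedge\Omega-\Omega\wedge\omega.
\end{equation}
We write $h_{ijk}$ and $h_{ijkl}$ for the covariant derivatives of $h$. By the Codazzi equation, $h_{ijk}$ is totally symmetric. At a point where $h_{ij}=\lambda_i\delta_{ij}$, the Gauss equation and the Ricci identity give
\begin{gather}
\Omega_{ij}=(1+\lambda_i\lambda_j)\,\omega_i\wedge\omega_j,\label{eq:gauss}\\
h_{iijj}-h_{jjii}=(\lambda_i-\lambda_j)(1+\lambda_i\lambda_j).\label{eq:ricci}
\end{gather}

Put $t=f_3/3$ and $t_k=e_k(t)$. Since $\sum_i\lambda_i=0$, Newton's identities give
\begin{equation}\label{eq:P}
P(x):=\prod_{i}(x-\lambda_i)=x^4-\frac S2x^2-tx+K,\qquad f_4=\frac{S^2}{2}-4K.
\end{equation}
Thus $M$ is isoparametric exactly when the smooth function $t$ is constant. Near a point where $\lambda_i$ is simple it is a smooth function, and differentiating $P(\lambda_i)=0$ yields
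\begin{equation}\label{eq:hiik}
h_{iik}=e_k(\lambda_i)=\frac{\lambda_i}{P'(\lambda_i)}\,t_k .
\end{equation}
Finally, Simons' equation $\Delta h=(4-S)h$ turns $\Delta S=0$ and $\Delta f_4=0$ into the standard identities \cite{S,PT}
\begin{equation}\label{eq:simons}
\sum_{i,j,k}h_{ijk}^2=S(S-4),\qquad
\sum_{i,j,k}(2\lambda_i^2+\lambda_i\lambda_j)h_{ijk}^2=(S-4)f_4.
\end{equation}

\section{Non-positive Gauss-Kronecker curvature}\label{sec:nonpos}

This case is decided at a maximum point of $t^2$.

\begin{theorem}\label{th:nonpos}
If $K\le0$, then $t$ is constant.
\end{theorem}

\begin{proof}
Suppose not. Then $\nabla h\not\equiv0$, so $S>4$ by \eqref{eq:simons}. We work at a maximum point $p$ of $t^2$, where $t\ne0$ and $dt=0$.

\medskip\noindent\textbf{Step 1: $K=0$.}
Subtract the second identity of \eqref{eq:simons} from $S/2$ times the first, and symmetrize in $i,j,k$. The result is
\begin{equation}\label{eq:c}
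4K(S-4)=\sum_{i,j,k}c_{ijk}h_{ijk}^2,\qquad
c_{ijk}=\frac{S-\lambda_i^2-\lambda_j^2-\lambda_k^2}{2}-\frac{(\lambda_i+\lambda_j+\lambda_k)^2}{6}.
\end{equation}
Suppose that $h_{ijk}(p)\neq0$. By \eqref{eq:hiik}, no simple principal curvature occurs twice among $\lambda_i,\lambda_j,\lambda_k$. This leaves two possibilities.
\begin{itemize}
\item[(a)] The roots of $P$, with multiplicity, are $\lambda_i,\lambda_j,\lambda_k,\mu$ for some $\mu$. Then $c_{ijk}=\mu^2/2-\mu^2/6=\mu^2/3$.
\item[(b)] $\lambda_i=\lambda_j=\lambda_k=\lambda$ is a double root of $P$. Then $c_{ijk}=S/2-3\lambda^2$, which is positive if $\lambda=0$. If $\lambda\ne0$, it equals $-K/\lambda^2\ge0$, because $0=\lambda P'(\lambda)-P(\lambda)=3\lambda^4-\frac S2\lambda^2-K$.
\end{itemize}
So every term of the sum in \eqref{eq:c} is non-negative, whereas $4K(S-4)\le0$. Hence $K=0$ and every term vanishes.

\medskip\noindent\textbf{Step 2: the contradiction.}
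Number the principal curvatures at $p$ so that $\lambda_4=0$. Then $\lambda_1\lambda_2\lambda_3=t\ne0$. A non-zero $h_{ij4}$ would be of type (a) with $\mu\neq0$, and would give a positive term in \eqref{eq:c}. Thus $h_{ij4}(p)=0$ for all $i,j$.

Translate the frame parallelly along the geodesic $s\mapsto\exp_p(se_i)$. The last row and column of the matrix of $h$ are then $O(s^2)$, so
\[
0=\det h=\tfrac12\,t(p)\,h_{44ii}(p)\,s^2+O(s^3).
\]
Therefore $h_{44ii}=0$ at $p$, and \eqref{eq:ricci} gives $h_{ii44}=\lambda_i$ for every $i$. It follows that
\[
0=\tfrac12\nabla^2S(e_4,e_4)=\sum_i\lambda_ih_{ii44}+\sum_{i,j}h_{ij4}^2=S,
\]
which contradicts $S>4$.
\end{proof}

\section{Positive Gauss-Kronecker curvature}\label{sec:pos}

The remaining case requires an integral argument.

\begin{theorem}\label{th:pos}
If $K>0$, then $t$ is constant.
\end{theorem}

The proof has three parts: (i) the Gauss-Bonnet integrand vanishes; (ii) $d\Theta$ is a negative definite quadratic form in $dt$, times $\vol$; (iii) Stokes' theorem with a cut-off gives $dt=0$.

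We first locate the multiple principal curvatures. Since $K>0$ and $\sum_i\lambda_i=0$, the ordered principal curvatures, which are continuous on $M$, satisfy
\[
\lambda_1\le\lambda_2<0<\lambda_3\le\lambda_4 .
\]
Write $P(x)=x\,(T(x)-t)$, where
\[
T(x)=x^3-\frac S2x+\frac Kx .
\]
The function $T$ is odd. On $(0,\infty)$ it has $T''>0$ and tends to $+\infty$ at both ends. Let $-t_0$ be its minimum there, a constant determined by $S$ and $K$. The $\lambda_i$ are the solutions of $T(x)=t$, counted with multiplicity. Hence
\begin{equation}\label{eq:range}
|t|\le t_0,\qquad \lambda_1=\lambda_2\iff t=t_0,\qquad \lambda_3=\lambda_4\iff t=-t_0 .
\end{equation}
If $t_0=0$, then $t\equiv0$ and Theorem \ref{th:pos} holds. \emph{For the rest of this section we assume $t_0>0$.} The principal curvatures are distinct precisely on the open set $U=\{|t|<t_0\}$.

\subsection{The Gauss-Bonnet integrand vanishes}

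For skew-symmetric $4\times4$ matrices $\alpha,\beta$ of forms, set
\[
\langle\alpha,\beta\rangle=\frac14\sum_{i,j,k,l}\epsilon_{ijkl}\,\alpha_{ij}\wedge\beta_{kl},
\]
where $\epsilon_{ijkl}$ is the permutation symbol. The Gauss-Bonnet-Chern theorem \cite{Chern} states that $\int_M\langle\Omega,\Omega\rangle=8\pi^2\chi(M)$. If the entries of $\alpha$ are 2-forms, then in a principal frame \eqref{eq:gauss} gives
\begin{equation}\label{eq:pair}
\langle\alpha,\Omega\rangle=\sum_{i<j}w_{ij}\,\alpha_{ij}(e_i,e_j)\,\vol,\qquad
w_{ij}=1+\lambda_k\lambda_l=1+\frac{K}{\lambda_i\lambda_j},
\end{equation}
where $\{i,j,k,l\}=\{1,2,3,4\}$.

\begin{lemma}[cf.\ \cite{GLLY}]\label{lem:GB}
We have $\langle\Omega,\Omega\rangle=0$ and $S=6(K+1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:pair} and $\sum_{i<j}\lambda_i\lambda_j=-S/2$,
\[
\langle\Omega,\Omega\rangle=\sum_{i<j}w_{ij}(1+\lambda_i\lambda_j)\,\vol=(6-S+6K)\,\vol .
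\]
The coefficient is constant, so it is enough to show that $\chi(M)=0$.

Split $TM=E_-\oplus E_+$ into the negative and positive spectral subbundles of $h$, both of rank two. After passing to a finite cover, they are oriented, and so they are complex line bundles. The trace-free symmetric endomorphisms of $E_\pm$ are the conjugate-linear ones. They form the bundle $E_\pm\otimes_{\mathbb C}E_\pm$, whose Euler class is $2e(E_\pm)$. By \eqref{eq:range} and $t_0>0$, the trace-free parts of $h|_{E_-}$ and $h|_{E_+}$ have no common zero. So the direct sum of these two bundles has a nowhere vanishing section, and $4e(E_-)e(E_+)=0$. Evaluating on the fundamental class gives $\chi(M)=0$.
\end{proof}

\subsection{The 3-form and its differential}

\begin{definition}
On $U$, let $\Theta=\langle\omega,\Omega\rangle$, computed in a local positive orthonormal frame in which $e_i$ is a principal direction for $\lambda_i$.
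\end{definition}

Two such frames differ by signs $e_i\mapsto s_ie_i$ with $s_1s_2s_3s_4=1$. Each term of $\Theta$ is multiplied by this product, so $\Theta$ is a well-defined smooth form on $U$. In such a frame,
\begin{equation}\label{eq:conn}
\omega_{ij}(e_k)=\frac{h_{ijk}}{\lambda_i-\lambda_j}\qquad(i\ne j).
\end{equation}

\begin{lemma}\label{lem:dTheta}
Let $D=\prod_{i<j}(\lambda_i-\lambda_j)^2$. On $U$,
\begin{equation}\label{eq:N}
d\Theta=-\frac1D\sum_kN_kt_k^2\,\vol,\qquad
N_k=K\big(S^2-16K-8t\lambda_k\big)+t^2+\frac{8Kt}{\lambda_k}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: the Bianchi identity.}
The pairing is invariant under conjugation by $SO(4)$, so $\langle X,[Y,Z]\rangle=\langle[X,Y],Z\rangle$ on $\mathfrak{so}(4)$. Together with the last equation of \eqref{eq:str}, this gives $\langle\omega,d\Omega\rangle=2\langle\omega\wedge\omega,\Omega\rangle$. Hence
\[
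d\Theta=\langle d\omega,\Omega\rangle-\langle\omega,d\Omega\rangle
=-\langle\Omega,\Omega\rangle-\langle\omega\wedge\omega,\Omega\rangle .
\]
The first term vanishes by Lemma \ref{lem:GB}. Applying \eqref{eq:pair} and \eqref{eq:conn} to the second, we get
\begin{equation}\label{eq:dTheta}
d\Theta=\sum_{i<j}\ \sum_{k\ne i,j}w_{ij}\,
\frac{h_{iik}h_{jjk}-h_{ijk}^2}{(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)}\,\vol .
\end{equation}

\medskip\noindent\textbf{Step 2: the terms $h_{ijk}^2$ cancel.}
The coefficient of $-h_{123}^2$ in \eqref{eq:dTheta} is
\[
\frac{1+\lambda_1\lambda_4}{(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)}
+\frac{1+\lambda_2\lambda_4}{(\lambda_2-\lambda_1)(\lambda_2-\lambda_3)}
+\frac{1+\lambda_3\lambda_4}{(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)}.
\]
This is a second divided difference of the affine function $1+\lambda_4x$, so it is zero. The same holds for the other triples.

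\medskip\noindent\textbf{Step 3: the coefficient of $t_k^2$.}
Fix $k$, let $i,j,l$ denote the other three indices, and put $q_i=(\lambda_i-\lambda_k)P'(\lambda_i)$. Then $q_iq_jq_l=-\prod_{m=1}^4P'(\lambda_m)=-D$. By \eqref{eq:hiik}, the coefficient of $t_k^2$ in \eqref{eq:dTheta} is
\begin{align*}
\sum_{\substack{i<j\\ i,j\ne k}}\frac{w_{ij}\lambda_i\lambda_j}{q_iq_j}
&=-\frac KD\sum_{l\ne k}\Big(1+\frac1{\lambda_k\lambda_l}\Big)q_l\\
&=-\frac KD\sum_{l=1}^4\Big(\lambda_l-\frac1{\lambda_l}-\lambda_k+\frac1{\lambda_k}\Big)P'(\lambda_l).
\end{align*}
Since $P'(x)=4x^3-Sx-t$ and $\sum_l1/\lambda_l=t/K$, we have
\[
\sum_lP'(\lambda_l)=8t,\qquad
\sum_l\lambda_lP'(\lambda_l)=S^2-16K,\qquad
\sum_l\frac{P'(\lambda_l)}{\lambda_l}=-\frac{t^2}{K}.
\]
Substituting these three sums gives \eqref{eq:N}.
\end{proof}

\begin{lemma}\label{lem:sign}
Each $N_k$ is positive on $U$.
\end{lemma}

\begin{proof}
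Write $x=\lambda_k$. Suppose first that $tx\ge0$. By \eqref{eq:P} and $P(x)=0$,
\[
S^2-16K-8tx=6(f_4-x^4)-2(S-x^2)^2
=2\sum_{\substack{i<j\\ i,j\ne k}}(\lambda_i^2-\lambda_j^2)^2 .
\]
This is positive, since three distinct real numbers cannot have the same square. The other two terms of $N_k$ are non-negative, so $N_k>0$.

Now suppose that $tx<0$. From $t=T(x)$ and the AM-GM inequality,
\[
0>\frac tx=x^2+\frac K{x^2}-\frac S2\ge-\frac12\big(S-4\sqrt K\big).
\]
In particular $S>4\sqrt K$. Also $S>6$ by Lemma \ref{lem:GB}. Dropping the positive terms $-8Ktx$ and $t^2$ from $N_k$, we obtain
\[
\frac{N_k}{K}>S^2-16K-4\big(S-4\sqrt K\big)=\big(S-4\sqrt K\big)\big(S+4\sqrt K-4\big)>0.\qedhere
\]
\end{proof}

\subsection{The cut-off argument}

The form $\Theta$ may be unbounded near $\partial U$, but a one-sided estimate is all that we need.

\begin{lemma}\label{lem:boundary}
There is a constant $C>0$ such that $t\,dt\wedge\Theta\ge-C|\nabla t|^2\,\vol$ on $U$.
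\end{lemma}

\begin{proof}
Apply \eqref{eq:pair} to $\alpha=dt\wedge\omega$, and use \eqref{eq:conn} and \eqref{eq:hiik}. This gives
\[
dt\wedge\Theta=\sum_k\sum_{i\ne k}\frac{w_{ik}h_{iik}t_k}{\lambda_k-\lambda_i}\,\vol
=\sum_kb_kt_k^2\,\vol,\qquad
b_k=\sum_{i\ne k}\frac{\lambda_i+K/\lambda_k}{(\lambda_k-\lambda_i)P'(\lambda_i)}.
\]
The residues of $\dfrac{z+K/\lambda_k}{(z-\lambda_k)P(z)}$ add up to zero, so $b_k$ is the residue at $z=\lambda_k$. Thus
\[
t\,b_k=\frac{n_k}{2P'(\lambda_k)^2},\qquad
n_k=2tP'(\lambda_k)-t\Big(\lambda_k+\frac K{\lambda_k}\Big)P''(\lambda_k).
\]
Both $n_k$ and $P'(\lambda_k)$ are continuous on all of $M$. Where $P'(\lambda_k)=0$, we have $t\lambda_k<0$ by \eqref{eq:range} and $P''(\lambda_k)=\lambda_kT''(\lambda_k)>0$, so $n_k>0$. Therefore $P'(\lambda_k)$ has no zero on the compact set $\{n_k\le0\}$, and the quotient is bounded on that set. On the rest of $U$ it is positive. Hence each $t\,b_k$ is bounded below on $U$.
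\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos}]
Put $u=t_0^2-t^2$, so that $U=\{u>0\}$. Let $\Lambda>0$ bound the norm of the Hessian of $t$ on $M$. For each of the non-negative functions $f=t_0\pm t$, Taylor's formula along a geodesic gives
\[
0\le f\big(\exp_p(-\Lambda^{-1}\nabla f)\big)\le f(p)-\frac{|\nabla f(p)|^2}{2\Lambda}.
\]
Consequently
\begin{equation}\label{eq:grad}
|\nabla t|^2\le2\Lambda(t_0-|t|)\le\frac{2\Lambda}{t_0}\,u .
\end{equation}

Fix a smooth non-decreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $\eps>0$, the form $\eta(u/\eps)\,\Theta$ has compact support in $U$. Stokes' theorem, Lemmas \ref{lem:dTheta} and \ref{lem:boundary}, and \eqref{eq:grad} give
\begin{align*}
\int_U\eta(u/\eps)\sum_k\frac{N_k}{D}\,t_k^2\,\vol
&=-\frac2\eps\int_U\eta'(u/\eps)\,t\,dt\wedge\Theta\\
&\le\frac{2C}{\eps}\int_U\eta'(u/\eps)\,|\nabla t|^2\,\vol
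\ \le\ C'\,\vol\{0<u\le2\eps\},
\end{align*}
with $C'$ independent of $\eps$. As $\eps\downarrow0$, the sets $\{0<u\le2\eps\}$ decrease to the empty set, so the right side tends to zero. Meanwhile $\eta(u/\eps)$ increases to $1$ on $U$. By Lemma \ref{lem:sign} and monotone convergence, $dt=0$ on $U$. Outside $U$ we have $dt=0$ by \eqref{eq:grad}. Since $M$ is connected, $t$ is constant.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

By Theorems \ref{th:nonpos} and \ref{th:pos}, the function $t$ is constant for every value of $K$. The polynomial $P$ in \eqref{eq:P} therefore has constant coefficients, and $M$ is isoparametric.

It remains to quote the classical list of isoparametric hypersurfaces of $\Sph^5(1)$ (\cite{C,M,T}; see \cite[Chapter 3]{CR}). Such a hypersurface has one, two or four distinct principal curvatures. Accordingly, it is an open part of a round sphere, of a product $\Sph^m(r)\times\Sph^{4-m}(\sqrt{1-r^2})$, or of a member of Cartan's parallel family. The minimal members of these families are the hypersurfaces listed in Theorem \ref{th:main}. As $M$ is closed, its image is the whole of one of them. Up to the choice of normal, their principal curvatures are
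\[
(0,0,0,0),\qquad(1,1,-1,-1),\qquad
\Big(\sqrt3,-\tfrac1{\sqrt3},-\tfrac1{\sqrt3},-\tfrac1{\sqrt3}\Big),
\]
and the four numbers $\pm\sqrt2\pm1$. These give $S=0,4,4$ and $12$, respectively. \qed

\end{document}
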